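\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thr}{Theorem}
\newtheorem{lm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PSH}{\mathcal{PSH}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title[Regularization and real analytic boundaries]{Regularization of plurisubharmonic functions can fail on domains with real analytic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a bounded domain in $\C^7$ with real analytic boundary on which some bounded plurisubharmonic function is not a decreasing limit of continuous ones. This settles a problem left open by Forn\ae ss in 1983. We also characterize the domains on which regularization is always possible, answering a question of Pli\'s.
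\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\C^n$ be a domain. Convolution smooths a plurisubharmonic function only on relatively compact parts of $D$. Following Pli\'s \cite{pl}, we call $D$ an \emph{$\mathcal S$-domain} if every $u\in\PSH(D)$ is the limit of a decreasing sequence of smooth plurisubharmonic functions defined on all of $D$. Pseudoconvex domains have this property \cite{f-n}, and so do tube and Reinhardt domains \cite{f-w}. Forn\ae ss \cite{f} found a bounded domain with $C^\infty$ boundary which does not, and left open whether this can happen when the boundary is real analytic. We show that it can.

\begin{thr}\label{main}
For every $n\geq7$ there are a bounded domain $D\subset\C^n$ with smooth real analytic boundary and a bounded function $u\in\PSH(D)$ which is not the limit of any decreasing sequence of continuous plurisubharmonic functions on $D$.
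\end{thr}

The earlier counterexamples \cite{f,f-s,pl} contain a sequence of analytic discs converging to a disc which meets the boundary, and room is made for each disc separately. A compact real analytic hypersurface admits no such local changes, and it contains no complex curves \cite{d-f3}. We replace the discs by families of $3$-spheres. The sequence is encoded in a single holomorphic function, a gap series which becomes a polynomial for a sequence of values of a parameter.

By \cite[Theorem 1]{pl}, every boundary point of a Lipschitz domain has a neighbourhood which meets it in an $\mathcal S$-domain. This gives the following.

\begin{crl}
There is a bounded domain with real analytic boundary on which plurisubharmonic functions can be regularized near each boundary point, but not globally.
\end{crl}

Our second result answers the first question in \cite{pl}, which asks for a characterization of $\mathcal S$-domains. A \emph{Jensen measure} for $z\in D$ is a probability measure $\mu$ with compact support in $D$ such that $v(z)\leq\int v\,d\mu$ for all $v\in\PSH(D)$. For a nonempty compact set $K\subset D$ and $f\in C(K)$ put
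$$P_Kf(z)=\sup\{v(z):v\in\PSH(D),\ v\leq f\text{ on }K\},\qquad z\in D.$$
No regularization is taken here, and the value $+\infty$ is allowed.

\begin{thr}\label{char}
For a domain $D\subset\C^n$ the following are equivalent:

\noindent{\rm i)} $D$ is an $\mathcal S$-domain;

\noindent{\rm ii)} if $z_j\to z\in D$, and if Jensen measures $\mu_j$ for $z_j$ are supported in one compact subset of $D$ and converge weakly to $\mu$, then $\mu$ is a Jensen measure for $z$;

\noindent{\rm iii)} $P_Kf$ is lower semicontinuous for all $K$ and $f$ as above.
\end{thr}

The passage from ii) to iii) is the duality of Edwards \cite{e}. Jensen measures have been applied to approximation up to the boundary in \cite{w,d-w,d-l-o}. The main point here is that iii), which has obstacles on compact sets only, produces continuous plurisubharmonic functions on all of $D$. In Section \ref{ex} we show that envelopes of obstacles on the whole domain behave differently, which answers the continuity part of the second question in \cite{pl}.

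Several ingredients of the proof of Theorem \ref{main} are borrowed. The rotating normal is modelled on the worm domain \cite{d-f1}, and Lemma \ref{barrier} is a variant of the construction in \cite{d-f2}. Testing the graph of a gap series with its partial sums goes back to \cite{s,l-m-p}. Series which terminate along a sequence of curves occur, for instance, in \cite{i}. A potential which is finite at $0$ and infinite on a sequence tending to $0$ is already used in \cite{f,f-s}.

\section{Proof of Theorem \ref{main}}

We work in $X=(\C\setminus\{0\})\times(\C^2\setminus\{0\})\times\C^4\times\C^{n-7}$ and write
$$z=(\zeta,Z,a,x,y,w,z'),\qquad \tau=\log|\zeta|,\qquad\sigma=\log|Z|.$$
Note that $\tau$ is pluriharmonic. The first of our two lemmas says that certain families of spheres behave like annuli.

\begin{lm}\label{spheres}
Let $\chi$ be a continuous convex function on $[-8,8]$, and let $v$ be a continuous plurisubharmonic function in a neighbourhood of
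$$\Gamma=\{(\zeta,Z):|\tau|\leq8,\ \sigma=\chi(\tau)\}\subset\C^3.$$
Then $t\mapsto\max_{\Gamma\cap\{\tau=t\}}v$ is convex on $[-8,8]$.
\end{lm}

\begin{proof}
For $(t,s)$ near the graph of $\chi$ put
$$V(t,s)=\max\{v(e^t\xi,e^sY):|\xi|=|Y|=1\}.$$
For complex $t,s$ this formula defines a continuous plurisubharmonic function which depends only on the real parts. Hence $V$ is locally convex.

Let $|Z|=e^s$ and let $s'>s$ be close to $s$. Choose $Y\in\C^2$ orthogonal to $Z$ with $|Y|^2=e^{2s'}-e^{2s}$. The disc $\{Z+\lambda Y:|\lambda|\leq1\}$ has its boundary on the sphere of radius $e^{s'}$. So the maximum principle gives $V(t,s)\leq V(t,s')$.

Thus $V$ is locally convex and locally nondecreasing in $s$. Since $\chi$ is convex, so is $V(t,\chi(t))$.
\end{proof}

For positive integers $q,d$ put
$$H=we^{-iq\tau^2}+2x^d.$$

\begin{lm}\label{barrier}
Let $W=\{z\in X:-4\leq\tau\leq3,\ \re H>|x|^d\}$. There are constants $\alpha,C_1>0$ and a continuous function $G$ on $W$ such that $-G$ is plurisubharmonic in the interior of $W$ and
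$$|H|^\alpha\leq G\leq C_1|H|^\alpha.$$
\end{lm}

\begin{proof}
On $W$ we have $|w|\leq|H|+2|x|^d\leq3|H|$. For real $\vartheta$ consider the polynomial $H_\vartheta=we^{-i\vartheta}+2x^d$. If $|\vartheta-q\tau^2|\leq\frac16$, then $|H_\vartheta-H|\leq\frac12|H|$. So the principal branch $\Lambda=\log H_\vartheta$ is defined, and
$$|\im\Lambda|<\tfrac{2\pi}3,\qquad\big|\re\Lambda-\log|H|\big|\leq\log2.$$
For such $\vartheta$ put
$$\psi_\vartheta=-\re\Lambda+(\im\Lambda)^2+\kappa_\vartheta(\tau),\qquad\kappa_\vartheta(t)=At^2-300(\vartheta-qt^2)^2.$$
We take $A$ so large that $\kappa_\vartheta''(\tau)\geq1$ whenever $|\tau|\leq4$ and $|\vartheta-q\tau^2|\leq\frac16$. In this range $|\kappa_\vartheta'(\tau)|\leq C$, where $C$ depends only on $q$.

On a vector $Y$, the Levi form of $\psi_\vartheta$ is at least $\frac12|d\Lambda(Y)|^2+|\partial\tau(Y)|^2$, while
$$|\partial\psi_\vartheta(Y)|\leq3|d\Lambda(Y)|+C|\partial\tau(Y)|.$$
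So the Levi form is at least $\alpha|\partial\psi_\vartheta(Y)|^2$ for some $\alpha>0$ independent of $\vartheta$. This means that $-e^{-\alpha\psi_\vartheta}$ is plurisubharmonic.

Let $\Psi=\max\{\psi_\vartheta:|\vartheta-q\tau^2|\leq\frac16\}$. This function is continuous, and $\Psi+\log|H|$ is bounded. Since $\log2+(\frac{2\pi}3)^2<\frac{300}{36}$, the value at $\vartheta=q\tau^2$ exceeds the values at both endpoints. Hence at every point the maximum is attained at some $\vartheta$ which remains admissible nearby. It follows that $-e^{-\alpha\Psi}$ satisfies the local submean inequality. We take for $G$ a constant multiple of $e^{-\alpha\Psi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The construction depends on an integer $q\geq12$ and on numbers $N,M\geq1$, which will be chosen in this order. We set $d=20q^2$.

\medskip
\emph{The defining function.} Put
$$p_k(a)=\prod_{j=1}^k(1-2^ja),\qquad\varphi(a,\zeta)=\sum_{k=1}^\infty p_k(a)\zeta^{q^k}.$$
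Since $|p_k(a)|\leq(1+2^k|a|)^k$, the function $\varphi$ is holomorphic on $\C\times\{|\zeta|<1\}$. For every $j\geq1$ the function $\varphi_j=\varphi(2^{-j},\cdot)$ is a polynomial. Let
\begin{align*}
r_1&=(\tau-10)^2+(\sigma-5\tau-10)^2+|a|^2-169,\\
r_2&=(\tau+14)^2+\sigma^2+|a|^2-169.
\end{align*}
If $\tau\geq0$, then $r_2\geq27+\tau$. Hence $|\zeta e^{-r_2^2}|<1$ on $X$, and
$$\Phi=\varphi\big(a,\zeta e^{-r_2^2}\big),\qquad R=r_1^2\big(r_2^2+|y-x\Phi|^2\big)$$
are real analytic on $X$. As $d$ is even, so is
$$\rho=M|w|^2-\re H+|x|^d+N\big(|x|^{2d}+|y|^{2d}\big)+R(R+25-\tau^2)+|z'|^2.$$

We have $-\re H+|x|^d\geq-\frac12(|w|^2+|x|^{2d})-1$. So on $\{\rho\leq0\}$
\begin{equation}\label{apriori}
\tfrac12\big(|w|^2+N|x|^{2d}+N|y|^{2d}+|z'|^2\big)+R(R+25-\tau^2)\leq1.
\end{equation}
Now $R\geq r_1^2r_2^2$, and $r_1^2r_2^2-\tau^2\to\infty$ as $(\tau,\sigma,a)\to\infty$. Also $R(R+25-\tau^2)\geq-\tau^4/4$. Therefore there is an absolute constant $C_0\geq10$ such that on $\{\rho\leq0\}$
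\begin{equation}\label{bounds}
|\tau|,|\sigma|,|a|<C_0,\qquad|w|^2+N|x|^{2d}+N|y|^{2d}+|z'|^2\leq C_0^4.
\end{equation}
In particular $\{\rho\leq0\}$ is a compact subset of $X$. We shall take $N\geq C_0^4$, so that $|x|,|y|\leq1$ on it.

We can write
$$\rho=M\Big|w-\frac{e^{iq\tau^2}}{2M}\Big|^2-\frac1{4M}+\rho_0,$$
where $\rho_0$ depends neither on $w$ nor on $M$. At a critical point of $\rho$ the first term vanishes together with its differential. So $0$ is a regular value of $\rho$ whenever $\frac1{4M}$ is a regular value of $\rho_0$. Given $q$ and $N$, we choose such an $M\geq1$ by Sard's theorem. Then every component of $\{\rho<0\}$ is a bounded domain with smooth real analytic boundary.

Two more properties of $\{\rho<0\}$ will be needed. First, $25-\tau^2\geq9$ for $-4\leq\tau\leq3$, and so
\begin{equation}\label{gate}
\re H>|x|^d+R\qquad\text{on }\{\rho<0,\ -4\leq\tau\leq3\}.
\end{equation}
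Next let $\rho<0$ and $\tau=-4$. Then $r_1\geq27$, so \eqref{apriori} and \eqref{gate} give $r_2^2+|y-x\Phi|^2\leq\min\{1,|H|\}$. Moreover $|\Phi-\varphi(a,\zeta)|\leq r_2^2\sup|\partial\varphi/\partial\zeta|$, where the supremum is over $|a|\leq C_0$, $|\zeta|\leq e^{-4}$. Hence
\begin{equation}\label{precise}
|y-x\varphi(a,\zeta)|\leq C_2|H|^{1/2}\qquad\text{on }\{\rho<0,\ \tau=-4\},
\end{equation}
with $C_2$ depending only on $q$.

\medskip
\emph{An inequality for continuous functions.} For $|a|\leq1$ define
$$\beta_a(t)=\begin{cases}
-\sqrt{169-|a|^2-(t+14)^2},&-8\leq t\leq-2,\\
5(t+2)-\sqrt{169-|a|^2-(t-10)^2},&-2\leq t\leq8.
\end{cases}$$
The two formulas agree at $t=-2$. The one-sided derivatives there are $\gamma$ and $5-\gamma$, where $\gamma=12(25-|a|^2)^{-1/2}<\frac52$. Hence $\beta_a$ is convex. On $\{\sigma=\beta_a(\tau)\}$ we have $r_2=0$ for $\tau\leq-2$ and $r_1=0$ for $\tau\geq-2$.

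Consider the convex functions
$$\chi_a(t)=\beta_a(t)+\varepsilon\max\{|t|-6,0\}.$$
We fix $\varepsilon\in(0,1)$ so small that $r_1^2r_2^2\leq1$ on $\{|\tau|\leq8,\ \sigma=\chi_a(\tau),\ |a|\leq1\}$. For $t\in\{-8,7,8\}$ put
$$\Sigma_t=\{z:\tau=t,\ \sigma=\chi_0(t),\ a=x=y=w=0,\ z'=0\}.$$
On $\Sigma_{-8}$ we have $r_2<0<r_1$, and on $\Sigma_7\cup\Sigma_8$ we have $r_1<0<r_2$. So on these three compact connected sets $0<R\leq1$ and $\rho=R(R+25-t^2)<0$. Let $D$ be the component of $\{\rho<0\}$ which contains $\Sigma_7$.

For $j\geq1$ and a small number $x_j>0$ let
$$\Gamma_j=\big\{\big(\zeta,Z,2^{-j},x_j,x_j\varphi_j(\zeta),0,0\big):|\tau|\leq8,\ \sigma=\chi_{2^{-j}}(\tau)\big\}.$$
On $\Gamma_j$ the following hold. If $-6\leq\tau\leq-2$, then $r_2=0$ and $y=x\Phi$, so $R=0$. If $-2\leq\tau\leq6$, then $r_1=0$, so again $R=0$. If $6\leq|\tau|\leq8$, then $25-\tau^2\leq-11$, and $R\leq2$ provided $x_j$ is small. In all cases $R(R+25-\tau^2)\leq0$. Therefore, for $x_j$ small enough,
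$$\rho\leq-x_j^d+Nx_j^{2d}\big(1+|\varphi_j(\zeta)|^{2d}\big)<0\qquad\text{on }\Gamma_j.$$
We also require that $x_j(1+\max_{|\tau|\leq8}|\varphi_j|)\to0$. Then $\Gamma_j\cap\{\tau=t\}$ converges to $\Sigma_t$ in the Hausdorff metric for $t=-8,7,8$. The sets $\Gamma_j$ are connected, so $\Gamma_j\subset D$ for large $j$, and $\Sigma_{-8},\Sigma_8\subset D$.

Let $v\in\PSH(D)$ be continuous. We pull it back by the holomorphic map $(\zeta,Z)\mapsto(\zeta,Z,2^{-j},x_j,x_j\varphi_j(\zeta),0,0)$, apply Lemma \ref{spheres}, and let $j\to\infty$. This gives
\begin{equation}\label{three}
\max_{\Sigma_7}v\leq\frac1{16}\max_{\Sigma_{-8}}v+\frac{15}{16}\max_{\Sigma_8}v.
\end{equation}
Maxima over compact sets commute with decreasing limits of continuous functions. So \eqref{three} holds for every decreasing limit of continuous plurisubharmonic functions on $D$.

\medskip
\emph{A function which violates \eqref{three}.} Let $E=D\cap\{\tau<-4\}$ and
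$$u=\sup\{v\in\PSH(D):v\leq0,\ v\leq-1\text{ on }E\}.$$
Since $E$ is open, the upper regularization of $u$ belongs to this family. So $u$ is plurisubharmonic, $-1\leq u\leq0$, and $u=-1$ on $\Sigma_{-8}$. Put $h=-u$. It remains to choose $q$ and $N$ so that $h<\frac1{16}$ on $\Sigma_7$.

We shall use the following comparison principle.

\smallskip
\noindent$(*)$ \emph{Let $U\subset D\setminus E$ be open and let $g:\overline U\cap D\to[0,\infty]$ be lower semicontinuous, with $-g$ plurisubharmonic in $U$. If $h\leq g$ on $\partial U\cap D$, then $h\leq g$ in $U$.}
\smallskip

\noindent Indeed, the function equal to $\max\{u,-g\}$ in $U$ and to $u$ elsewhere belongs to the family which defines $u$.

Let $B_k=\prod_{j=1}^k(1+2^jC_0)$. Then $|p_k(a)|\leq B_k$ on $D$ and $\log B_k=O(k^2)$. The function
$$\ell(a)=2\sum_{k=1}^\infty q^{-k}\log\frac{B_k}{|p_k(a)|}$$
is nonnegative and superharmonic for $|a|<C_0$, and $\ell(0)\to0$ as $q\to\infty$. All terms of the series are nonnegative, so
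\begin{equation}\label{good}
\ell(a)<1\quad\Longrightarrow\quad|p_k(a)|\geq e^{-q^k/2}\ \text{ for all }k.
\end{equation}
We regard $\ell$ as a function on $D$. Let $T\in[0,1]$ be the smallest nonnegative number such that $h\leq\ell+T$ on $D\cap\{\tau=2\}$. We bound $T$ in three steps.

\smallskip
\emph{Step 1.} Apply $(*)$ to $U=D\cap\{\tau>2\}$ and $g=\ell+T\frac{C_0-\tau}{C_0-2}$. With $c=\frac1{C_0-2}$ we obtain
\begin{equation}\label{step1}
h\leq\ell+(1-c)T\qquad\text{on }D\cap\{\tau\geq3\}.
\end{equation}

\emph{Step 2.} We claim that if $N$ is large enough, depending on $q$, then
\begin{equation}\label{step2}
h\leq\ell+(1-c)T+\frac5q\qquad\text{on }D\cap\{1\leq\tau\leq3,\ |w|\leq2|x|^d\}.
\end{equation}
Fix a point $z^\circ$ of this set. We may assume that $\tau^\circ<3$ and $\ell(a^\circ)<1$. By \eqref{gate}, $x^\circ\neq0$. Put $L=\log(1/|x^\circ|)$ and choose $k$ so that $m=q^k$ satisfies
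$$4L\leq m<4qL.$$
By \eqref{bounds}, taking $N$ large makes $k$ as large as we wish, uniformly in $z^\circ$ and $M$. The estimates below hold for all $k$ beyond a bound which depends only on $q$.

Consider the polynomial
$$F=y-x\sum_{i=1}^kp_i(a)\zeta^{q^i}.$$
On $D\cap\{\tau\leq3\}$ we have
$$|F|\leq1+kB_ke^{3m}\leq e^{4m}.$$
At $z^\circ$ the last term of the sum dominates. Indeed, by \eqref{good} and because $1\leq\tau^\circ<3$ and $q\geq12$,
$$|F(z^\circ)|\geq e^{-L}\big(e^{m/2}-kB_ke^{m/4}\big)-1\geq\tfrac12e^{m/4}-1\geq1.$$
At a point of $D$ with $\tau=-4$ and $|H|\leq e^{-4qm}$, inequality \eqref{precise} gives
$$|F|\leq C_2e^{-2qm}+\sum_{i>k}B_ie^{-4q^i}\leq e^{-qm}.$$
Finally, since $d=20q^2$,
$$|H(z^\circ)|\leq4e^{-dL}\leq4e^{-5qm}.$$

Let $U=D\cap\{-4<\tau<3\}$. By \eqref{gate}, the function $G$ of Lemma \ref{barrier} is defined on $\overline U\cap D$. Put
$$g=\ell+(1-c)T+\frac{4m-\log|F|}{qm}+e^{4\alpha qm}G.$$
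All four terms are nonnegative. Where $\tau=3$, we have $g\geq h$ by \eqref{step1}. Where $\tau=-4$, the third term is at least $1$ if $|H|\leq e^{-4qm}$, and the fourth is at least $1$ otherwise. So $g\geq h$ there too. Now $(*)$ gives
$$h(z^\circ)\leq\ell(a^\circ)+(1-c)T+\frac4q+4^\alpha C_1e^{-\alpha qm}.$$
The constants $\alpha$ and $C_1$ depend only on $q$, so the last term is at most $1/q$ for large $k$. This proves \eqref{step2}.

\smallskip
\emph{Step 3.} Let $U=D\cap\{1<\tau<3,\ |w|>2|x|^d\}$. By \eqref{gate}, on $\overline U\cap D$
$$\re\big(we^{-iq\tau^2}\big)>-|x|^d\geq-\tfrac12|w|.$$
So $w\neq0$ there, and the principal argument $s\in(-\pi,\pi)$ of $we^{-iq\tau^2}$ is continuous. The function $q\tau^2+s$ is a branch of $\arg w$. Hence
$$g_0=(\tau-2)^2+\frac{s+\pi}q=\frac{q\tau^2+s+\pi}q-4\tau+4$$
is positive and pluriharmonic. Put $g=\ell+(1-c)T+\frac5q+g_0$.

At a point of $\partial U\cap D$ we have $\tau=1$, $\tau=3$ or $|w|=2|x|^d$. In the first case $g\geq1\geq h$. In the other two, $g\geq h$ by \eqref{step1} and \eqref{step2}. So $h\leq g$ in $U$, by $(*)$. Together with \eqref{step2} this shows that
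$$h\leq\ell+(1-c)T+\frac{5+2\pi}q\qquad\text{on }D\cap\{\tau=2\}.$$
By the definition of $T$ we get $T\leq(1-c)T+12/q$, that is, $T\leq12/(cq)$.

\smallskip
It follows from \eqref{step1} that $h\leq\ell(0)+12/(cq)$ on $\Sigma_7$. The constant $c$ is absolute, so we can fix $q$ for which this bound is less than $\frac1{16}$. Then we choose $N$ as in Step 2, and then $M$. For $v=u$ the left side of \eqref{three} is greater than $-\frac1{16}$, and the right side is at most $-\frac1{16}$. So $u$ is not a decreasing limit of continuous plurisubharmonic functions on $D$.
\end{proof}

\section{Proof of Theorem \ref{char}}

We start with an elementary remark. Let $K\subset K'$ be compact, let $f\in C(K')$, and let $v:K'\to[-\infty,\infty)$ be upper semicontinuous with $v<f$ on $K$. Then
\begin{equation}\label{ext}
v<f+t\dist(\cdot,K)\quad\text{on }K'\text{ for all large }t,
\end{equation}
because the compact sets on which this fails decrease to the empty set.

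By an exhaustion of $D$ we mean a sequence of compact sets $K_0,K_1,\dots$ with union $D$, each contained in the interior of the next.

\begin{lm}\label{sandwich}
Assume {\rm iii)}. Let $K\subset D$ be compact, $u\in\PSH(D)$, $f\in C(K)$, $u<f$ on $K$, and $\varepsilon>0$. Then there are $v\in\PSH(D)$ and $g^-,g^+\in C(K)$ such that on $K$
$$u<g^-\leq v<g^+\leq f,\qquad g^+-g^-<\varepsilon.$$
\end{lm}

\begin{proof}
We first find $g\in C(K)$ and $v\in\PSH(D)$ with
\begin{equation}\label{gap}
u<g\leq v<f\quad\text{on }K.
\end{equation}
Choose $\delta>0$ with $u+2\delta<f$ on $K$ and put $f_0=f-\delta$. Then $P_Kf_0>u$. The left side is lower and the right side upper semicontinuous, so near each point they are separated by a constant. A partition of unity gives $g\in C(K)$ with $u<g<P_Kf_0$ on $K$.

Take an exhaustion with $K_0=K$. Suppose that $f_i\in C(K_i)$ satisfies $P_{K_i}f_i>g$ on $K$. Extend $f_i$ continuously to $K_{i+1}$ and put $f_{i,t}=f_i+t\dist(\cdot,K_i)$. The functions $P_{K_{i+1}}f_{i,t}$ are lower semicontinuous and increase with $t$. By \eqref{ext} their limit is at least $P_{K_i}f_i$. Since $K$ is compact, one of them exceeds $g$ on $K$. We take the corresponding $f_{i,t}$ as $f_{i+1}$.

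The functions $f_i$ fit together to a continuous function $F$ on $D$. Let $v$ be the supremum of all plurisubharmonic functions on $D$ which are at most $F$. As $F$ is continuous, $v$ is plurisubharmonic and $v\leq F$. In particular $v<f$ on $K$.

Fix $z\in K$. For each $i$ there is $v_i\in\PSH(D)$ with $v_i\leq F$ on $K_i$ and $v_i(z)>g(z)$. The upper regularization of $\sup_{l\geq i}v_l$ is plurisubharmonic and at most $F$ in the interior of $K_i$. These regularizations decrease to a plurisubharmonic function on $D$ which is at most $F$, and is at least $g(z)$ at $z$. So $v(z)\geq g(z)$, and \eqref{gap} is proved.

Applying \eqref{gap} repeatedly we obtain $g_i\in C(K)$ and $v_i\in\PSH(D)$ with
$$u<g_1\leq v_1<g_2\leq v_2<\dots<f\quad\text{on }K.$$
Choose $p$ so that $f-g_1<p\varepsilon$ on $K$, and put
$$v=\frac{v_1+\dots+v_p}p,\qquad g^-=\frac{g_1+\dots+g_p}p,\qquad g^+=\frac{g_2+\dots+g_p+f}p.$$
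Then $g^+-g^-=(f-g_1)/p<\varepsilon$, and the other inequalities are clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
i) $\Rightarrow$ ii). The inequality $v(z_j)\leq\int v\,d\mu_j$ passes to the limit if $v\in\PSH(D)$ is continuous. By i) and monotone convergence, $v(z)\leq\int v\,d\mu$ for all $v\in\PSH(D)$.

ii) $\Rightarrow$ iii). Let $t\in\mathbb R$. We claim that $P_Kf(z)\leq t$ if and only if $z$ has a Jensen measure $\mu$ supported in $K$ with $\int f\,d\mu\leq t$. The existence of such a measure clearly implies the inequality. Conversely, let $P_Kf(z)\leq t$. The set
$$\{g\in C(K):g>v\text{ on }K\text{ for some }v\in\PSH(D)\text{ with }v(z)\geq0\}$$
is an open convex cone. It contains all positive functions and does not contain $f-t$. By the Hahn--Banach theorem there is a probability measure $\mu$ on $K$ which is nonnegative on this cone and satisfies $\int f\,d\mu\leq t$. If $v\in\PSH(D)$ and $v(z)>-\infty$, then the cone contains every continuous function greater than $v-v(z)$ on $K$. Hence $v(z)\leq\int v\,d\mu$, which proves the claim.

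The probability measures on $K$ form a weakly compact set. So the claim and ii) show that $\{P_Kf\leq t\}$ is closed in $D$.

iii) $\Rightarrow$ i). We first show that for $K,u,f$ as in Lemma \ref{sandwich} there is a \emph{continuous} $v\in\PSH(D)$ with $u<v\leq f$ on $K$. Take an exhaustion with $K_0=K$. The lemma with $\varepsilon=1$ gives $v_0$ and $g_0^\pm$. Suppose that $v_i\in\PSH(D)$ and $g_i^\pm\in C(K_i)$ have been found. By \eqref{ext}, $g_i^+$ has a continuous extension to $K_{i+1}$ which is greater than $v_i$. We apply the lemma on $K_{i+1}$ to $v_i$ and this extension, with $\varepsilon=2^{-i-1}$, and get $v_{i+1}$ and $g_{i+1}^\pm$. For $l\geq i$ we then have
$$g_i^-\leq v_l<g_l^+\leq g_i^+<g_i^-+2^{-i}\quad\text{on }K_i.$$
So $(v_l)$ and $(g_l^+)$ converge locally uniformly to the same function $v$. It is plurisubharmonic and continuous, and $u<g_0^-\leq v\leq f$ on $K$.

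Now let $u\in\PSH(D)$. Choose an exhaustion $(K_j)$ and continuous functions $f_j>u$ on $D$ which decrease to $u$. Take continuous $v_j\in\PSH(D)$ with $u<v_j\leq f_j$ on $K_j$. For fixed $i$ and all large $j$ we have $v_j\leq f_j<v_i$ on $K_i$. Hence $u_\nu=\sup_{j\geq\nu}v_j$ is locally a maximum of finitely many $v_j$, so it is continuous and plurisubharmonic. The sequence $(u_\nu)$ decreases, and $u<u_\nu\leq f_\nu$ on $K_\nu$. Therefore its limit is $u$.

Richberg's theorem \cite{r} states that for a continuous strictly plurisubharmonic function $v$ on $D$ and a positive continuous function $\eta$ there is a smooth plurisubharmonic function between $v$ and $v+\eta$. We apply it with $\eta=2^{-\nu}(1+|z|^2)$ and $v=u_\nu+\eta$. The resulting smooth functions decrease to $u$.
\end{proof}

\section{Example}\label{ex}

It is asked in \cite{pl} whether, on an $\mathcal S$-domain, the largest plurisubharmonic minorant $Pf$ of a continuous function $f$ bounded from below must be continuous. In contrast with Theorem \ref{char} iii), the answer is negative, even for a bounded smooth function on the unit ball $\mathbb B\subset\C^n$, $n\geq2$.

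Put $\lambda(z)=\sum_{j\geq1}4^{-j}\log|z_1-2^{-j}|$. Then $\lambda<1$ on $\mathbb B$ and $\lambda(0)>-\frac12$. The union of the circles
$$\gamma_j=\{(2^{-j},z_2,0,\dots,0):|z_2|=1-2^{-j}\}$$
is closed in $\mathbb B$ and lies in the open set $\{\lambda<-1\}$. Choose a smooth function $f:\mathbb B\to[-1,1]$ which equals $-1$ on these circles and $1$ outside $\{\lambda<-1\}$. Then $\lambda\leq f$, so $Pf(0)>-\frac12$. On the other hand, the maximum principle on the disc bounded by $\gamma_j$ gives $Pf(2^{-j},0,\dots,0)\leq-1$. Thus $Pf$ is discontinuous at $0$.

\section{Questions}

We close with three problems which our methods do not settle.

{\bf 1.} What is the least $n$ for which the conclusion of Theorem \ref{main} holds? Our construction uses all seven variables.

{\bf 2.} Is every bounded domain with smooth real algebraic boundary an $\mathcal S$-domain? The proof above depends on the transcendence of $\varphi$.

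{\bf 3.} In an $\mathcal S$-domain the $\PSH(D)$-hull of every compact set $K$ is closed, since it equals $\{P_K0\leq0\}$. Does this property alone characterize $\mathcal S$-domains?

\end{document}
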